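\documentclass[aps,floatfix,amsmath]{revtex4}
\usepackage{amssymb}

\begin{document}

\title{Bounds on pentaquark absorption in the kaon optical potential \\ for any spin and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The contribution of $KNN\to\Theta^+N$ to the kaon optical potential is obtained in closed form, at leading order in the density, for one-pion exchange and an arbitrary $\Theta^+K\pi N$ vertex. For any spin and parity, antisymmetrization multiplies the rate by exactly $5/4$, and $90\%$ of the absorption occurs on deuteron-like pairs. The formula turns hydrogen data into bounds on the absorption parameter ${\rm Im}\,B$, for which $K^+$-nucleus data at 488 MeV/c require $0.88\pm0.08$ fm$^4$. For a narrow state of any spin and parity we find ${\rm Im}\,B<0.0014$ fm$^4$ if the vertex is independent of the pion four-momentum, and ${\rm Im}\,B<0.15$ fm$^4$ if it is linear in it. In the first case the $K^+p$ inelasticity also bounds pentaquark strength of arbitrary width, giving 0.31 fm$^4$ in general and 0.044 fm$^4$ for $J^P=1/2^+$. The two-meson cloud model, previously found to give 2--3 mb of absorption per nucleon, gives less than 0.012 mb for all couplings compatible with the hydrogen data.
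\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The report of a narrow baryon with strangeness $S=+1$ at 1540 MeV \cite{leps}, close to a prediction of the chiral soliton model \cite{diakonov}, was followed by many dedicated searches, most of them negative. Belle limited the width of the $\Theta^+$ to 0.64 MeV \cite{belle}, while DIANA reported a signal with a width of $0.34\pm0.10$ MeV \cite{diana}. No peak was seen in $K^+p\to\pi^+X$ by experiment E559 at KEK \cite{e559}, nor in $\pi^-p\to K^-X$ by experiment E19 at J-PARC \cite{e19}. These two limits have been interpreted with effective Lagrangians for definite spins and parities \cite{e559,e19,oka}.

An independent argument for pentaquark degrees of freedom comes from nuclei. The measured $K^+$-nucleus total and reaction cross sections \cite{weiss,mares} exceed those calculated from the free $KN$ amplitudes. Nucleon swelling, lighter vector mesons and scattering from the pion cloud have all been considered \cite{siegel,brown,jiang,garcia}. Yet an analysis with in-medium kinematics and Pauli correlations still falls $(23\pm4)\%$ short for C, Si and Ca \cite{friedman}. Gal and Friedman improved the fits with a term $B\rho^2$, which they attributed to $K^+nN\to\Theta^+N$, and obtained an upper limit of about 3.5 mb on the absorption cross section per nucleon \cite{gal1,gal2}. Tol\'os, Cabrera, Ramos and Polls \cite{tolos} calculated this term by pion exchange, with the two-meson couplings of a $1/2^+$ pentaquark from Ref.~\cite{hosaka}. They found 2--3 mb per nucleon, enough to reproduce the reaction cross sections at 488 MeV/c.

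The negative searches do not settle this explanation by themselves. The mechanism does not involve the small $KN\Theta^+$ coupling, the two searches with meson beams cover only forward angles, and the spin and parity are unknown. Moreover, as stressed in Ref.~\cite{gal2}, the pentaquark strength need not form a narrow peak. That work pointed out a qualitative connection with $K^+p\to\pi^+\Theta^+$, but we know of no published bound on the optical potential derived from it.

In this work we derive such bounds. The idea of relating two-nucleon absorption to the emission and reabsorption of a pion is an old one in photonuclear and pion physics \cite{wilson,koltun,bertsch}. We will see that, for an isoscalar baryon, the spin and isospin sums can be done without specifying the vertex, exchange terms included. We then confront three classes of vertices with the hydrogen data. None of them provides the required absorption, so that the conclusion of Ref.~\cite{tolos} is reversed.

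\section{The two-nucleon kaon optical potential}
\label{sec:formalism}

We consider a $K^+$ of energy $\omega$ and momentum $\vec q$, with $q=|\vec q\,|$, in a symmetric Fermi gas of density $\rho$. Its self-energy is related to the optical potential by $\Pi_K=2\omega U_K$. In the convention of Ref.~\cite{gal2}, taken for an infinitely heavy target, the two-nucleon part is
\begin{equation}
-{\rm Im}\,\Pi_K^{2N}=4\pi\,\frac{\sqrt{s_0}}{M}\,{\rm Im}\,B\,\rho^2\ ,\qquad s_0=M^2+m_K^2+2M\omega\ ,
\label{eq:B}
\end{equation}
where $M$ is the nucleon mass.

Let $\Theta^+$ be an isoscalar baryon of mass $W$, spin $J$ and either parity. There is only one way of coupling $KN$ to isospin 1. The invariant amplitude for the emission of a real or virtual pion of four-momentum $k$ and Cartesian isospin index $j$ is therefore
\begin{equation}
{\cal M}(K^+N\to\pi^j\Theta^+)=\sqrt{4MW}\,\sqrt3\,\langle n|\tau^j|N\rangle\,T\ ,
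\label{eq:vertex}
\end{equation}
with spinors normalized to $\bar uu=2M$. The vertex $T$ is a $(2J+1)\times2$ spin matrix, which for the moment depends arbitrarily on the momenta. We write $|T|^2=\frac12{\rm tr}\,T^\dagger T$. The production cross section in the center of mass is
\begin{equation}
\frac{d\sigma}{d\Omega^*}(K^+p\to\pi^+\Theta^+)=\frac{3MW}{8\pi^2s}\,\frac{p_f}{p_i}\,|T|^2\ ,
\label{eq:prod}
\end{equation}
where $p_i$ and $p_f$ are the initial and final momenta. The same expression holds for $\pi^-p\to K^-\Theta^+$, with the crossed vertex.

In the medium, the pion emitted by nucleon 1 is absorbed by nucleon 2, with amplitude
\begin{equation}
{\cal D}_{12}=\sqrt{12MW}\;T_1\,\frac{g_{\pi NN}\,\bar u(p_2+k)\gamma_5u(p_2)}{Q^2+m_\pi^2}\;{}_1\langle n|\,\vec\tau_1\cdot\vec\tau_2\ ,
\label{eq:D}
\end{equation}
up to a phase. Here $Q^2=-k^2\geq0$ and $g_{\pi NN}=2Mf_{\pi NN}/m_\pi$. We omit the $\pi NN$ form factor, which would only lower our bounds. Calling ${\cal D}_{21}$ the amplitude with the initial nucleons interchanged, the cut through the $\Theta^+N$ state gives
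\begin{equation}
-{\rm Im}\,\Pi_K^{2N}=\frac14\int\frac{d^3p_1\,n(\vec p_1)}{(2\pi)^32E_1}\,\frac{d^3p_2\,n(\vec p_2)}{(2\pi)^32E_2}\int d\Phi_2\,[1-n(\vec p_2+\vec k\,)]\sum|{\cal D}_{12}-{\cal D}_{21}|^2\ .
\label{eq:cut}
\end{equation}
The sum runs over all spins and isospins, $n$ is the Fermi occupation number, and $d\Phi_2$ is the invariant two-body phase space. One factor $1/2$ comes from the optical theorem and the other from the counting of pairs. The diagram evaluated in Ref.~\cite{tolos} corresponds to the terms $|{\cal D}_{12}|^2+|{\cal D}_{21}|^2$.

The coefficient of $\rho^2$ follows by setting $\vec p_1=\vec p_2=0$. The pion then has the same momentum in both terms, and ${\cal D}_{12}-{\cal D}_{21}=2{\cal D}_{12}P_A$, where $P_A$ projects on the pair states of spin and isospin $(1,0)$ and $(0,1)$. The $\pi NN$ vertex reduces to $Q\,\vec\sigma_2\cdot\hat k$, whose square is $Q^2$. Hence
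\begin{equation}
{\cal D}_{12}^\dagger{\cal D}_{12}=\Lambda\,(T^\dagger T)_1\;\vec\tau_1\cdot\vec\tau_2\,\frac{1-\tau_1^3}{2}\,\vec\tau_1\cdot\vec\tau_2\ ,\qquad
\Lambda=\frac{12MW\,g_{\pi NN}^2\,Q^2}{(Q^2+m_\pi^2)^2}\ .
\end{equation}
The trace of $(T^\dagger T)_1$ is $3|T|^2$ on the spin triplet and $|T|^2$ on the singlet. The trace of the isospin factor is $9/2$ on the isosinglet and $3/2$ on the isotriplet. It follows that
\begin{equation}
\sum|{\cal D}_{12}-{\cal D}_{21}|^2=4\Lambda|T|^2\left(3\cdot\frac92+1\cdot\frac32\right)=60\,\Lambda|T|^2\ ,
\label{eq:trace}
\end{equation}
whereas the direct terms alone give $2\Lambda|T|^2(3+1)(\frac92+\frac32)=48\,\Lambda|T|^2$. Thus antisymmetrization multiplies the rate by $5/4$, and the pairs with the quantum numbers of the deuteron carry $9/10$ of it. Neither number depends on the vertex or on $J^P$.

In the laboratory frame $Q^2=2M(E_N-M)$, with $E_N$ the energy of the outgoing nucleon, and $d\Phi_2=dE_N/(8\pi q)=dQ^2/(16\pi Mq)$. Each Fermi integral in Eq.~(\ref{eq:cut}) gives $\rho/(8M)$, and we arrive at
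\begin{equation}
-{\rm Im}\,\Pi_K^{2N}=\frac{45}{64\pi}\,\frac{f_{\pi NN}^2}{m_\pi^2}\,\frac Wq\,I(W)\,\langle|T|^2\rangle\,\rho^2\ .
\label{eq:main}
\end{equation}
The brackets denote the average over $Q_-^2\leq Q^2\leq Q_+^2$ with weight $Q^2/(Q^2+m_\pi^2)^2$, and $I$ is the integral of this weight,
\begin{equation}
I(W)=\left[\ln(Q^2+m_\pi^2)+\frac{m_\pi^2}{Q^2+m_\pi^2}\right]_{Q_-^2}^{Q_+^2},\qquad
Q_\pm^2=2M\left[\frac{(\omega+2M)E^*\pm q\,p^*}{\sqrt S}-M\right].
\label{eq:I}
\end{equation}
Here $S=(\omega+2M)^2-q^2$, while $E^*=(S+M^2-W^2)/(2\sqrt S)$ and $p^*$ are the energy and momentum of the nucleon in the $\Theta^+N$ rest frame.

A weaker relation holds at finite density, with Fermi motion and Pauli blocking included. In Eq.~(\ref{eq:cut}) we use $E_{1,2}\geq M$, $1-n\leq1$ and $|{\cal D}_{12}-{\cal D}_{21}|^2\leq2|{\cal D}_{12}|^2+2|{\cal D}_{21}|^2$. The squared $\pi NN$ vertex, summed over the final spin, is $Q^2$ for moving nucleons too, so the factor 60 is replaced by 96. Since $Q^2/(Q^2+m_\pi^2)^2\leq1/(4m_\pi^2)$ and $\int d\Phi_2=p^*/(4\pi\sqrt S)$,
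\begin{equation}
-{\rm Im}\,\Pi_K^{2N}\leq\frac{9f_{\pi NN}^2MW}{8\pi m_\pi^4}\,\left.\frac{p^*}{\sqrt S}\right|_{\sqrt S=\omega+2E_F}\max|T|^2\,\rho^2\ .
\label{eq:finite}
\end{equation}
We have used that $p^*/\sqrt S$ grows with $S$ and that $\sqrt S\leq\omega+2E_F$, with $E_F=\sqrt{M^2+k_F^2}$.

Finally, the eikonal absorption cross section used in Ref.~\cite{tolos} obeys, because $1-e^{-x}\leq x$,
\begin{equation}
\frac{\sigma_{\rm abs}}{A}=\frac1A\int d^2b\left[1-\exp\left(\frac1q\int dz\,{\rm Im}\,\Pi_K^{2N}\right)\right]\leq\frac{4\pi\sqrt{s_0}}{Mq}\,\bar\rho\;{\rm Im}\,B\ .
\label{eq:sigma}
\end{equation}
The mean density $\bar\rho=A^{-1}\int d^3r\,\rho^2$ does not exceed 0.112 fm$^{-3}$ for $^6$Li, $^{12}$C, $^{28}$Si and $^{40}$Ca \cite{gal2}.

\section{Results}
\label{sec:results}

The numbers below are direct evaluations of the displayed formulas. We take $M=938.9$ MeV, $m_K=493.7$ MeV, $m_\pi=139.6$ MeV and $f_{\pi NN}^2/4\pi=0.08$. Unless stated otherwise, $W=1540$ MeV and $q=488$ MeV/c. Table~\ref{tab:coef} gives the coefficient that follows from Eqs.~(\ref{eq:B}) and (\ref{eq:main}) at the four momenta of the nuclear data. At 488 MeV/c the fit requires $\langle|T|^2\rangle\simeq9.4$ fm$^2$.

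\begin{table}[htb]
\caption{Absorption parameter per unit squared vertex, and the values fitted with a $\rho^2$ term in Table III of Ref.~\cite{gal2}.}
\label{tab:coef}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$q$ (MeV/c)&$Q_-^2$ (GeV$^2$)&$Q_+^2$ (GeV$^2$)&$I$&${\rm Im}\,B/\langle|T|^2\rangle$ (fm$^2$)&fitted ${\rm Im}\,B$ (fm$^4$)\\
\hline
488&0.0026&0.1724&1.38&0.094&0.88(8)\\
531&0.0078&0.2321&1.58&0.098&0.72(27)\\
656&0.0272&0.4126&1.85&0.089&0.89(36)\\
714&0.0369&0.5002&1.91&0.083&1.10(48)
\end{tabular}
\end{ruledtabular}
\end{table}

We start by expressing the two searches in terms of the same vertex. E559 limits the cross section for a narrow $\Theta^+$ at 1.2 GeV/c, averaged over laboratory angles from $2^\circ$ to $22^\circ$, to 3.5 $\mu$b/sr \cite{e559}. The E19 limit at 2.01 GeV/c, from $2^\circ$ to $15^\circ$, is 0.28 $\mu$b/sr \cite{e19}. Both are 90\% C.L. limits, which we take at face value.

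The angles transform as $\tan\theta=\sin\theta^*/[\gamma(\cos\theta^*+\beta\omega_f/p_f)]$, where $\beta$ and $\gamma$ describe the boost to the center of mass and $\omega_f$ is the energy of the outgoing meson in that frame. Each acceptance is thus an interval of $c=\cos\theta^*$. The measured quantity is the uniform average of Eq.~(\ref{eq:prod}) over this interval, multiplied by $\Delta c/\Delta\cos\theta$. Denoting that average by a bar, the limits read $\overline{|T|^2}\leq\epsilon^2$, with $\epsilon$ given in Table~\ref{tab:exp}.

\begin{table}[htb]
\caption{Kinematics of the two searches, with energies and momenta in MeV, and the resulting limits on the vertex.}
\label{tab:exp}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
&$\sqrt s$&$p_i$&$p_f$&$\omega_f$&range of $c$&$\Delta c/\Delta\cos\theta$&$\epsilon$ (fm)\\
\hline
E559&1887&597&288.5&320.5&0.7604--0.9978&3.29&$\epsilon_K=0.1195$\\
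E19&2164&872&324.2&590.6&0.7036--0.9943&8.69&$\epsilon_\pi=0.0272$
\end{tabular}
\end{ruledtabular}
\end{table}

The nucleus probes the vertex below the $\pi\Theta^+$ threshold, so some assumption on its momentum dependence is unavoidable. The simplest one is to keep the first term of an expansion in $k$, taking $T$ to be independent of the pion four-momentum in the $KN$ rest frame. It may still depend on $W$ and on the direction of the kaon. For this constant vertex $\langle|T|^2\rangle\leq\epsilon_K^2=0.0143$ fm$^2$, and
\begin{equation}
{\rm Im}\,B\leq1.4\times10^{-3}\ {\rm fm}^4
\label{eq:bound1}
\end{equation}
at all four momenta and for any $J^P$. At 488 MeV/c this is more than 600 times below the fitted value, and it gives $\sigma_{\rm abs}/A<0.013$ mb. Centrifugal factors of the kaon momentum would strengthen the bound, since that momentum is 294 MeV/c in the nucleus and 597 MeV/c in E559.

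This conclusion does not rest on the low-density limit. For $k_F\leq270$ MeV/c the coefficient of $|T|^2\rho^2$ in Eq.~(\ref{eq:finite}) is at most 9.2 fm$^2$, against 1.96 fm$^2$ in Eq.~(\ref{eq:main}). Therefore $\sigma_{\rm abs}/A<0.06$ mb in the full Fermi gas.

We next turn to the model of Refs.~\cite{tolos,hosaka}, in which $J^P=1/2^+$ and
\begin{equation}
\sqrt{4MW}\,T=\bar u_\Theta\left[a+b\,F(t)\,\gamma_\mu(q^\mu+k^\mu)\right]u_N\ ,\qquad F(t)=\frac{m_{K^*}^2}{m_{K^*}^2-t}\ .
\label{eq:cloud}
\end{equation}
Here $t$ is the squared four-momentum transfer between the baryons and $m_{K^*}=892$ MeV. On a nucleon at rest the spin sum gives
\begin{eqnarray}
|T|^2&=&\frac{E_\Theta+W}{2W}\left(|a+bv|^2+|bw|^2\right)\ ,\nonumber\\
v&=&F\left[\omega+k^0-\frac{\vec q\,^2-\vec k\,^2}{E_\Theta+W}\right]\ ,\qquad w=\frac{2F\,|\vec q\times\vec k\,|}{E_\Theta+W}\ ,
\label{eq:vw}
\end{eqnarray}
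with $k^0=Q^2/2M$, $E_\Theta=M+\omega-k^0$ and $t=M^2+W^2-2ME_\Theta$. As $Q^2$ goes from $Q_-^2$ to $Q_+^2$, $F$ grows from 1.31 to 1.82 and $v$ from 815 to 1398 MeV. The prefactor stays below 1.03. The transverse pion momentum is at most $p^*=234$ MeV/c, so that $w\leq136$ MeV.

The couplings used in Ref.~\cite{tolos} correspond to $|a|=2.02$ fm and $|a/b|=1104$ MeV, and their contributions were added incoherently. This gives $|T|^2\approx8$ fm$^2$, for which the direct term of Eq.~(\ref{eq:main}) and Eq.~(\ref{eq:sigma}) yield $\sigma_{\rm abs}/A\lesssim6$ mb. The result of Ref.~\cite{tolos}, which includes Pauli blocking and attenuation, is about half of this.

The two couplings, however, interfere almost maximally in Eq.~(\ref{eq:vw}), as Hyodo and Hosaka found for production in free space \cite{hyodo}. For $ab<0$ the rate is less than 6\% of the incoherent one at every $Q^2$, because $(294^2+136^2)/(1104^2+815^2)<0.06$. For $ab>0$ it is almost doubled.

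We now let $a$ and $b$ be arbitrary complex numbers. In the center of mass of the production reactions, the spin-independent part of Eq.~(\ref{eq:cloud}) is
\begin{equation}
T_0={\cal N}\left\{a\,(1-\xi c)\pm bF\left[2\sqrt s-M-W+\xi c\,(2\sqrt s+M+W)\right]\right\}\ ,
\end{equation}
with the upper sign for the kaon beam and the lower one for the pion beam. In terms of the baryon energies $E$ and $E'$,
\begin{equation}
{\cal N}^2=\frac{(E+M)(E'+W)}{4MW}\ ,\qquad\xi=\frac{p_ip_f}{(E+M)(E'+W)}\ ,\qquad t=M^2+W^2-2EE'+2p_ip_fc\ .
\end{equation}
For E559 one has $({\cal N},\xi,\overline F)=(1.050,\,0.0270,\,1.097)$, and for E19 $(1.093,\,0.0409,\,0.728)$. The averages are $\overline{T_0}=1.025\,(a+v_Kb)$ and $\overline{T_0}=1.055\,(a-v_\pi b)$, respectively, with $v_K=1623$ MeV and $v_\pi=1573$ MeV. Since $|\overline{T_0}|^2\leq\overline{|T|^2}$, the two combinations in parentheses are smaller in modulus than 0.117 and 0.026 fm.

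The values of $v$ probed by the nucleus lie between $-v_\pi$ and $v_K$. The nuclear amplitude is therefore a weighted mean of the two measured ones,
\begin{equation}
a+bv=\lambda\,(a+v_Kb)+(1-\lambda)(a-v_\pi b)\ ,\qquad 0<\lambda=\frac{v+v_\pi}{v_K+v_\pi}\leq0.93\ .
\end{equation}
This gives $|a+bv|\leq0.111$ fm, while $|bw|\leq0.143\,{\rm fm}\times w/(v_K+v_\pi)<0.007$ fm. Thus $|T|^2<0.0128$ fm$^2$ and
\begin{equation}
{\rm Im}\,B\leq1.2\times10^{-3}\ {\rm fm}^4\ ,\qquad\sigma_{\rm abs}/A<0.012\ {\rm mb}\ .
\label{eq:bound2}
\end{equation}

A different possibility is suggested by chiral symmetry. Apart from pole terms proportional to the $KN\Theta^+$ coupling, the amplitude should vanish at zero pion four-momentum \cite{adler}. The leading vertex is then linear in $k$, and it may have a node inside the acceptance of E559. In the $KN$ rest frame, with the $z$ axis along the kaon, its most general form for any $J^P$ is
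\begin{equation}
T=k_0C_0+k_zC_z+k_xC_x+k_yC_y\ ,
\end{equation}
with constant spin matrices. By rotational invariance about $z$, $C_0$ and $C_z$ conserve the spin projection, while $C_x\pm iC_y$ change it by one unit in opposite directions. These three kinds of terms do not interfere, and
\begin{equation}
|T|^2=|k_0C_0+k_zC_z|^2+k_\perp^2\,C_\perp^2\ ,
\end{equation}
where $C_\perp^2$ is a non-negative number.

In the acceptance of E559 the mean of $c$ is $\bar c=0.879$, its variance is $\delta^2=(\Delta c)^2/12=0.00470$, and the mean of $1-c^2$ is 0.222. With $U=\omega_fC_0+\bar c\,p_fC_z$, the limit becomes
\begin{equation}
|U|^2+\delta^2p_f^2\,|C_z|^2+0.222\,p_f^2\,C_\perp^2\leq\epsilon_K^2\ .
\label{eq:gram}
\end{equation}
The finite opening of the spectrometer thus constrains every component of the vertex. In the nucleus we write $k_0C_0+k_zC_z=(k_0/\omega_f)U+yC_z$, with $y=k_z-\bar c\,p_fk_0/\omega_f$. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:gram}) then give
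\begin{equation}
\langle|T|^2\rangle\leq\epsilon_K^2\,\max\left\{\frac{\langle k_0^2\rangle}{\omega_f^2}+\frac{\langle y^2\rangle}{\delta^2p_f^2}\ ,\ \frac{\langle k_\perp^2\rangle}{0.222\,p_f^2}\right\}\ .
\label{eq:cs}
\end{equation}

The second entry is below 3, because $k_\perp\leq p^*$. For the first we need the components of $k$ in the $KN$ rest frame, where the struck nucleon has momentum $p_c=294.0$ MeV/c and energy $E_c=983.9$ MeV. The mass-shell conditions of the two final baryons give
\begin{equation}
k_0=\frac{s_0-W^2-Q^2}{2\sqrt{s_0}}\ ,\qquad E_ck_0+p_ck_z=\frac{Q^2}{2}\ .
\end{equation}
Hence $|k_0|\leq37$ MeV and, in GeV units, $y=-0.0759+3.028\,Q^2$. Elementary integration gives $\langle Q^2\rangle=0.0729$ GeV$^2$ and $\langle Q^4\rangle=0.00753$ GeV$^4$, so that $\langle y^2\rangle=0.0413$ GeV$^2$. The maximum in Eq.~(\ref{eq:cs}) is 106, and
\begin{equation}
{\rm Im}\,B<0.15\ {\rm fm}^4
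\label{eq:bound3}
\end{equation}
for any spin and parity. The bound is practically saturated by $U=C_\perp=0$, so it is the best that follows from the E559 limit alone. That vertex would produce a narrow peak of about 3 mb outside the acceptance, comparable to the 5 mb of $K\Delta$ and $K^*N$ production \cite{e559}. Data at large angles should therefore lower Eq.~(\ref{eq:bound3}) considerably.

We finally allow the pentaquark strength to be spread in mass, as proposed in Ref.~\cite{gal2}. The peak searches no longer apply, but unitarity does. We return to the constant vertex and regard $|T|^2$ as an arbitrary non-negative distribution in $W\geq M+m_K$, summed over spins and parities. At 488 MeV/c only masses below $\sqrt S-M=1586$ MeV contribute to Eq.~(\ref{eq:main}). All of them can be produced with a real pion by a beam of 864 MeV/c, for which $\sqrt s-m_\pi=1591$ MeV and $p_i=468.8$ MeV/c.

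For each mass, the ratio of Eq.~(\ref{eq:main}) to the angular integral of Eq.~(\ref{eq:prod}) is independent of the vertex:
\begin{equation}
R(W)=\frac{d\,{\rm Im}\,B/dW}{d\sigma/dW}=\frac{15f_{\pi NN}^2}{128\pi m_\pi^2}\,\frac{s\,p_i}{\sqrt{s_0}\,q}\,\frac{I(W)}{p_f(W)}=138.3\ {\rm MeV\,fm^2}\;\frac{I(W)}{p_f(W)}\ .
\end{equation}
For $W=1440$, 1500, 1540, 1560, 1570, 1576, 1580 and 1585 MeV, this function equals 0.86, 1.24, 1.56, 1.73, 1.83, 1.86, 1.81 and 1.23 fm$^2$. It peaks near 1576 MeV and vanishes at the endpoint. Different masses are distinct final states, and their cross sections cannot add up to more than the inelastic one. Therefore, for every line shape,
\begin{equation}
{\rm Im}\,B\leq1.9\ {\rm fm}^2\times\sigma_{\rm inel}(K^+p,\ 864\ {\rm MeV/c})\ .
\label{eq:bound4}
\end{equation}
A constant vertex emits the pion in an $s$ wave. Strength with $J^P=1/2^+$ is then fed only by the $S_{1/2}$ wave of $K^+p$, and $\sigma_{\rm inel}$ can be replaced by the inelastic cross section of that wave.

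We take the inelasticities from Gibbs and Arceo \cite{gibbs}, who also suggested that $\pi\Theta^+$ production might show up in them. Their Table I and Eq.~(7) give, at this momentum, $1-\eta^2=0.0407$, 0.0750 and 0.0591 in the $S_{1/2}$, $P_{1/2}$ and $D_{5/2}$ waves, and zero in the others. Multiplying by $(J+\frac12)\pi/p_i^2$ one obtains 0.23, 0.42 and 0.99 mb, with a total of 1.63 mb. Equation~(\ref{eq:bound4}) gives ${\rm Im}\,B\leq0.31$ fm$^4$ for any mixture of spins and parities, and ${\rm Im}\,B\leq0.044$ fm$^4$ for $J^P=1/2^+$. These values refer to the best fit of Ref.~\cite{gibbs}, in which the division among partial waves is less certain than the sum.

\begin{table}[htb]
\caption{Upper bounds at 488 MeV/c. The last column is the right-hand side of Eq.~(\ref{eq:sigma}). It neglects attenuation, which is why the entry for the fit exceeds the cross sections quoted in Ref.~\cite{gal2}.}
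\label{tab:sum}
\begin{ruledtabular}
\begin{tabular}{llllcc}
vertex&$J^P$&width&input&${\rm Im}\,B$ (fm$^4$)&$\sigma_{\rm abs}/A$ (mb)\\
\hline
constant&any&narrow&E559&0.0014&0.013\\
two-meson cloud&$1/2^+$&narrow&E559, E19&0.0012&0.012\\
linear in $k$&any&narrow&E559&0.15&1.4\\
constant&$1/2^+$&any&$S_{1/2}$ inelasticity&0.044&0.42\\
constant&any&any&total inelasticity&0.31&3.0\\
\hline
\multicolumn{4}{l}{fit to the nuclear data \cite{gal2}}&0.88(8)&8.3
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds are collected in Table~\ref{tab:sum}, and some comments on their scope are in order. They refer to one-pion exchange between uncorrelated nucleons. Tensor correlations, the final-state interaction, the polarization of the medium by the pion and heavier mesons are not included. The margin in the first two rows is large, whereas the factors of six and three in the third and fifth rows are more exposed to such corrections.

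We have also assumed that no other amplitude cancels the vertex in hydrogen. If one with root mean square $\epsilon'$ in the acceptance is present, such as the nucleon pole term, the triangle inequality replaces $\epsilon$ by $\epsilon+\epsilon'$. Reaching the fitted value would take $\epsilon'\simeq25\,\epsilon_K$ in the first row and $\epsilon'\simeq1.5\,\epsilon_K$ in the third. We have not obtained a useful bound for broad strength with a derivative vertex, nor for an unrestricted sum of constant and linear terms.

\section{Conclusions}
\label{sec:conclusions}

We have obtained in closed form the $\rho^2$ term that the pion-exchange process $KNN\to\Theta^+N$ adds to the imaginary part of the kaon optical potential. The result holds for an isoscalar baryon of any spin and parity and for any vertex. It includes the exchange terms, which raise the rate by one quarter.

In the two-meson cloud model, the scalar and vector couplings interfere strongly, and the amplitude that acts in the nucleus is essentially a weighted mean of those limited by E559 and E19. The absorption cross section is then below 0.012 mb per nucleon, to be compared with the 2--3 mb of Ref.~\cite{tolos} and with the phenomenological limit of 3.5 mb of Ref.~\cite{gal1}. Nearly the same bound holds for a constant vertex of any spin and parity.

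We have also examined two ways of evading the forward peak searches. A narrow state with the most general vertex linear in the pion momentum supplies at most about one sixth of the fitted absorption parameter. Strength of arbitrary width with a constant vertex supplies at most about one third of it, and 5\% if $J^P=1/2^+$. Within these classes of vertices, pentaquark production by pion exchange cannot account for the excess in the $K^+$-nucleus cross sections. The origin of that excess remains open.

\end{document}
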